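\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\hmu}{\hat{\mu}}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}

\title[A short proof of the multiplicity theorem]{A short proof of the
multiplicity theorem for closed Reeb orbits on prequantization bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the Ginzburg--G\"urel--Macarini lower bound
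for the number of contractible closed Reeb orbits of a non-degenerate
contact form on a prequantization bundle. We index the iterates of each
orbit by all integers and take one Euler characteristic, over one
period of recurrence. This gives a Lefschetz-type inequality between a
signed number of orbits and the Euler characteristic of the base, from
which the bound follows in a few lines. Dirichlet's approximation
theorem replaces the enhanced common index jump theorem, no resonance
relation is quoted, and the argument does not split into cases by the
parity of the dimension or the sign of the mean index.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

The subject of this paper is a theorem of Ginzburg, G\"urel and
Macarini, \cite[Thm.\ 2.1]{GGM}. It bounds from below, in terms of the
Betti numbers of $B$, the number of geometrically distinct contractible
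closed Reeb orbits of a non-degenerate contact form on a
prequantization bundle $M^{2n+1}\to B$. The bound is attained on
spheres and on unit cotangent bundles of compact rank one symmetric
spaces. We give a new proof, in which the whole counting argument takes
about two pages.

Symplectic homology produces closed orbits in infinitely many degrees,
but it does not say which of them are iterates of which. The standard
remedy is the common index jump theorem of Long and Zhu, \cite{LZ}. If
there are finitely many simple orbits, then near certain large degrees
$d$ the indices of their iterates repeat the pattern seen near degree
zero. Duan, Long and Wang, \cite{DLW}, enhanced this theorem and
applied it to closed geodesics. Duan, Liu, Long and Wang,
\cite{DLLW18}, used the enhanced version to find $n+1$ orbits on
$S^{2n+1}$ when the mean indices are positive and a few indices near
zero do not occur. The theorem of \cite{GGM} extends both results.

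Its hypotheses have since been relaxed. Mean indices of both signs are
allowed in \cite{DLLW24}. Abreu and Macarini, \cite{AM26}, treat
contact manifolds with periodic equivariant symplectic homology and
exclude only one pair of indices $\pm p$. Xie, \cite{Xie}, adapts their
count to linearized contact homology and needs no filling. Related
bounds are in \cite{AM24,Liu}, and the degenerate dynamically convex
case on the sphere is settled in \cite{CGG}.

The count in \cite{GGM} needs two recurrence degrees that are mirror
images of each other, and the resonance relation for mean indices. It
sorts the iterates into six classes, and it is carried out twice, for
odd and for even $n$. The more general arguments of \cite{AM26,Xie}, as
outlined by their authors, also combine index recurrence, resonance
relations and Morse inequalities.

Our proof rests on one observation. Let the iteration number $k$ run
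over the negative integers as well, giving opposite indices to $k$ and
$-k$, and symmetrize the homology in the same way. The iterates then
form an almost periodic pattern along the degree axis, and the homology
forms a periodic one. Each pattern has one term missing: there is no
zeroth iterate and no zeroth copy of $H_*(B)$. Now take Euler
characteristics over a window of degrees which contains zero and is
exactly one recurrence period long. The periodic parts cancel. What
remains is the difference between the missing terms, that is, between a
signed number of orbits and $\chi(B)$. The Morse inequalities bound
this difference by the number of superfluous generators in a single
degree (Proposition \ref{prop:signed}). The excluded indices are used
only afterwards, to find a degree with few generators.

Several ingredients are borrowed. Lemma \ref{lem:rec} is the simplest
case of the recurrence theorems of \cite{LZ,DLW,GG}, and its proof
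follows the approximation scheme of \cite{LZ}. Negative iterates appear
in the form given to those theorems in \cite{GG}, and they are familiar
from Rabinowitz Floer homology. That each simple orbit contributes at
most one generator in suitable degrees near $d$ is used in
\cite{DLW,DLLW18,GGM}. Morse inequalities on finite intervals, with the
degrees $j$ and $-j$ counted together, are used in \cite{Xie}. Our
contribution is Proposition \ref{prop:signed}, its proof by a complete
system of residues, and the reduction of the theorem to it.

The Floer-theoretic foundations are the same as in \cite{GGM}. They are
stated in Section \ref{sec:esh} and are not reproved. The homology of
$M$ is computed from them in Section \ref{sec:preq}, and the counting
argument occupies Sections \ref{sec:rec} and \ref{sec:proofs}.

\section{Main results}
\label{sec:results}

\subsection{The multiplicity theorem}
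Let $(B^{2n},\om)$, $n\geq 1$, be a closed connected integral
symplectic manifold. Let $\pi\colon M\to B$ be a principal
$\R/\Z$-bundle with a connection form $\alpha_0$ such that
$d\alpha_0=\pi^*\om$, and put $\xi=\ker\alpha_0$. The minimal Chern
number $c_B$ is the non-negative generator of the group
$\langle c_1(TB),\pi_2(B)\rangle$.

Let $\alpha$ be a contact form supporting $\xi$. We write $\mu$ and
$\hmu$ for the Conley--Zehnder index and the mean index of a
contractible closed Reeb orbit, computed with a capping disk. A
non-degenerate orbit is \emph{good} if its index has the same parity as
the index of the underlying simple orbit, and \emph{bad} otherwise. We
impose one of two conditions.

\begin{itemize}
\item[(F)] There is a strong filling $(W,\Omega)$ of $(M,\xi)$ such
  that $\Omega$ and $c_1(TW)$ vanish on $\pi_2(W)$ and
  $\pi_1(M)\to\pi_1(W)$ is injective. The mean indices of the
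  contractible closed orbits of $\alpha$ are all positive or all
  negative.
\item[(NF)] The class $c_1(\xi)\in H^2(M;\Z)$ is zero, and $c_1(TB)$ is
  a positive multiple of $[\om]$ on $\pi_2(B)$. Every contractible
  closed orbit of $\alpha$ has $\hmu>0$ and
  $\mu\notin\{1-n,2-n,3-n\}$.
\end{itemize}
In both cases $c_1(\xi)$ vanishes on $\pi_2(M)$, so the indices do not
depend on the disk.

\begin{theorem}[{\cite[Thm.\ 2.1]{GGM}}]
\label{thm:main}
Suppose that $\om|_{\pi_2(B)}\neq0$, that $c_B>n/2$, and that either
$H_{\mathrm{odd}}(B;\Q)=0$ or $c_B>n$. Let $\alpha$ be a non-degenerate
contact form supporting $\xi$ for which {\rm (F)} or {\rm (NF)} holds.
Suppose also that
\begin{itemize}
\item[(I)] no good contractible closed orbit of $\alpha$ has index $0$
  if $n$ is odd, or index $0$ or $\pm1$ if $n$ is even.
\end{itemize}
Then the number of geometrically distinct contractible closed orbits of
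$\alpha$ is at least
\[
r_B=\begin{cases}
\chi(B)+2\dim H_n(B;\Q) & \text{if $n$ is odd,}\\
\chi(B)+4\dim H_{n-1}(B;\Q) & \text{if $n$ is even.}
\end{cases}
\]
\end{theorem}

\begin{remark}
In \cite{GGM}, $c_B$ is written as an infimum and is tacitly finite,
since it serves as a degree shift. Our convention, which is also that
of \cite{Liu,Xie}, makes this explicit.
\end{remark}

The two values of $r_B$ are instances of one formula. Put
$\beta_j=\dim H_{n+j}(B;\Q)$. Then
\begin{equation}
\label{eq:beta}
\beta_{-j}=\beta_j,\qquad \beta_j=0\ \text{ for }|j|>n,\qquad
\sum_j(-1)^{n+j}\beta_j=\chi(B).
\end{equation}
Let $S=\{0\}$ if $n$ is odd and $S=\{-1,1\}$ if $n$ is even. The
elements of $S$ have parity opposite to that of $n$, and
\begin{equation}
\label{eq:rB}
r_B=\chi(B)+2\sum_{s\in S}\beta_s .
\end{equation}

\subsection{The signed number of orbits}
\label{sec:signed}
In proving the theorem we may assume that $\alpha$ has only finitely
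many geometrically distinct contractible closed orbits. Let
$\ga_1,\dots,\ga_r$ be the shortest contractible closed orbits with
these images. The contractible closed orbits of $\alpha$ are then
exactly the $\ga_i^k$ with $k\geq1$. Put
\[
r_\pm=\#\big\{\,i \;:\; \ga_i^2\text{ is good and }
(-1)^{n+\mu(\ga_i^2)}=\pm1\,\big\},
\]
so that $r\geq r_++r_-$. Let $\HC_*$ be the positive equivariant
symplectic homology in the contractible class (Section \ref{sec:esh}).
Let $C_j$ be the $\Q$-vector space spanned by the good contractible
closed orbits of index $j$. We symmetrize the Morse and Betti numbers:
\[
m_j=\dim C_j+\dim C_{-j},\qquad b_j=\dim\HC_j+\dim\HC_{-j}.
\]

\begin{proposition}
\label{prop:signed}
Assume the hypotheses of Theorem \ref{thm:main} other than {\rm (I)},
and let $r<\infty$. Then for every integer $a\not\equiv n\pmod 2$ with
$|a|>n+1$,
\[
r_+-r_-\;\geq\;\chi(B)-(m_a-b_a).
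\]
\end{proposition}

\section{Preliminaries}
\label{sec:prelim}

\subsection{The Conley--Zehnder index of iterated orbits}
\label{sec:index}
Let $\psi(x)=1-2(x-\lfloor x\rfloor)$ for $x\notin\Z$, and $\psi(x)=0$
for $x\in\Z$. This function is odd, $1$-periodic, continuous outside
$\Z$, and $|\psi|<1$.

We use Long's iteration formula, \cite[Thm.\ 8.3.1]{Lo}, in the
non-degenerate case. It says that if all iterates of a contractible
closed orbit $\ga$ are non-degenerate, then there are an integer $u$
and a list $\Theta$ of at most $n$ irrational numbers such that, for
all $k\geq1$,
\begin{equation}
\label{eq:iter}
\mu(\ga^k)=ku+\sum_{\theta\in\Theta}\big(2\lfloor k\theta\rfloor+1\big)
=k\,\hmu(\ga)+\sum_{\theta\in\Theta}\psi(k\theta).
\end{equation}
In particular, $|\mu(\ga)-\hmu(\ga)|<n$. Moreover, the parity of
$\mu(\ga^k)$ depends only on the parity of $k$, and hence so does the
property of being good.

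\subsection{Equivariant symplectic homology}
\label{sec:esh}
We denote by $\HC_*$ the positive $S^1$-equivariant symplectic homology
over $\Q$ of contractible orbits, graded by $\mu$. It is defined in two
settings; see \cite[Sects.\ 2 and 4.1.2]{BO}. In the first, $M$ has a
filling as in (F), and we call every non-degenerate form
\emph{admissible}. By $\pi_1$-injectivity, an orbit is contractible in
$W$ exactly when it is contractible in $M$. By asphericity, its index
and action can be computed from a disk in $M$. In the second setting no
filling is used, $c_1(\xi)=0$, and we call a non-degenerate form
\emph{admissible} if all its contractible closed orbits have $\mu>3-n$.

We quote two standard facts, used in the same generality in \cite{GGM}.

\begin{itemize}
\item[(H1)] The space $\HC_*$ does not depend on the admissible form.
  For each such form it is the homology of $C_*$ with respect to a
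  differential $\partial$ of degree $-1$. See \cite{BO} and
  \cite[Prop.\ 3.3]{GG}. (The latter is written for exact fillings;
  for contractible orbits asphericity takes the place of exactness.)

\item[(H2)] Let $\alpha_0$ be a contact form whose Reeb flow is a free
  circle action. Let $P_1,P_2,\dots$ be its manifolds of contractible
  closed orbits, ordered by period, and let $\hmu_k$ be the mean index
  of the orbits in $P_k$. Assume that all non-degenerate forms
  sufficiently $C^2$-close to $\alpha_0$ are admissible. Then the
  action filtration gives a Morse--Bott spectral sequence converging to
  $\HC_*$. In total degree $j$, the $k$th column of its first page is
  $H^{S^1}_{n+j-\hmu_k}(P_k;\Q)$. See \cite[App.\ B]{KvK} and
  \cite[Sect.\ 2]{AGKM}, and \cite{Poz} for the underlying local
  computation. (The coefficients are untwisted because the linearized
  flow is unitary for an invariant complex structure on $\xi$.)
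\end{itemize}

The form $\alpha$ of Theorem \ref{thm:main} is admissible. Under (NF)
this is because $\hmu>0$ gives $\mu>-n$, and the next three values are
excluded.

\subsection{Equivariant symplectic homology of prequantizations}
\label{sec:preq}
The following formula is \cite[Prop.\ 3.1]{GGM}, with the shift in the
negative case corrected as in \cite{Liu}. We derive it from (H2).

\begin{proposition}
\label{prop:HC}
Under the hypotheses of Theorem \ref{thm:main} other than {\rm (I)},
there is a sign $\sigma=\pm1$ such that
$\HC_j\cong\bigoplus_{k\geq1}H_{n+j-2\sigma kc_B}(B;\Q)$ for all $j$.
\end{proposition}

\begin{proof}
Let $N>0$ generate $\langle[\om],\pi_2(B)\rangle$. In the exact
sequence
\[
\pi_2(M)\to\pi_2(B)\to\pi_1(S^1)\to\pi_1(M),
\]
the middle map is $\pm[\om]$. Hence the contractible closed orbits of
$\alpha_0$ are the $kN$-fold fibers, $k\geq1$. Since
$c_1(\xi)=\pi^*c_1(TB)$ vanishes on $\pi_2(M)$, the class $c_1(TB)$
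vanishes on the kernel of $[\om]$ in $\pi_2(B)$. Thus
$c_1(TB)=(\sigma c_B/N)[\om]$ on $\pi_2(B)$ for a sign $\sigma$, and
$\sigma=1$ under (NF).

A disk capping a $kN$-fold fiber projects to a sphere of area $kN$,
hence of Chern number $\sigma kc_B$. The linearized flow is the
identity in the trivialization pulled back from the base point of the
fiber. Therefore $\hmu_k=2\sigma kc_B$. The circle acts on $P_k$ with
finite stabilizers and quotient $B$, so
$H^{S^1}_*(P_k;\Q)=H_*(B;\Q)$.

Under (NF), the admissibility required in (H2) is Lemma \ref{lem:adm}
below. So in both cases the first page of the spectral sequence is the
asserted direct sum. Each differential joins two different columns and
lowers the degree by one. If $H_{\mathrm{odd}}(B;\Q)=0$, all degrees
have the same parity. If $c_B>n$, degrees in different columns differ
by at least $2c_B-2n\geq2$. In either case all differentials vanish.
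\end{proof}

\begin{lemma}
\label{lem:adm}
In case {\rm (NF)}, every non-degenerate form $\alpha'$ supporting
$\xi$ and sufficiently $C^2$-close to $\alpha_0$ is admissible.
\end{lemma}

This is a variant of \cite[Lemma 3.3]{GGM}. We use an additive rotation
angle in place of the quasimorphism used there.

\begin{proof}
First, $c_B\geq2$. For $n\geq2$ this follows from $c_B>n/2$. For $n=1$
we have $B=S^2$, because $\pi_2(B)\neq0$.

Choose a compatible complex structure on $\xi$ and a trivialization of
$\Lambda^n_{\C}\xi$. They define the phase
$\det^2\colon\mathcal L\to\R/\Z$ on the compact manifold $\mathcal L$
of Lagrangian subspaces of the fibers of $\xi$. The linearized Reeb
flow of any form supporting $\xi$ acts on $\mathcal L$. The mean index
of a contractible closed orbit of period $T$ is $T$ times the average
rate of change of the phase along any trajectory lying over the orbit;
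see \cite{BG}.

For $\alpha_0$, every trajectory in $\mathcal L$ closes up in time $N$,
during which the phase increases by $2c_B$. Fix $\epsilon>0$. By
compactness, if $\alpha'$ is close to $\alpha_0$, the phase increases
by more than $2c_B-\epsilon$ along every trajectory segment of duration
$N$. Adding up consecutive segments, we get
$\hmu(\ga)\geq(2c_B-\epsilon)T/N$ for every contractible closed orbit
$\ga$ of $\alpha'$ of period $T$.

Also, $T>N-\epsilon$ if $\alpha'$ is close enough to $\alpha_0$.
Otherwise a limit of such orbits would be a contractible closed orbit
of $\alpha_0$ with period in $(0,N-\epsilon]$. (The periods stay away
from zero because the Reeb field has no zeros.) For small $\epsilon$ we
obtain $\hmu(\ga)>2c_B-1\geq3$, and so $\mu(\ga)>3-n$.
\end{proof}

\subsection{Negative iterates and Morse inequalities}
\label{sec:morse}
From now on $r<\infty$, and we use the notation of Section
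\ref{sec:signed}. Put $\Delta_i=|\hmu(\ga_i)|>0$ and
\[
\mu_i(k)=\sign\big(k\,\hmu(\ga_i)\big)\,\mu\big(\ga_i^{|k|}\big)
\quad\text{for }k\in\Z\setminus\{0\},\qquad \mu_i(0)=0 .
\]
Since $\psi$ is odd, \eqref{eq:iter} gives lists $\Theta_i$ of at most
$n$ irrational numbers such that
\begin{equation}
\label{eq:mui}
\mu_i(k)=k\Delta_i+\sum_{\theta\in\Theta_i}\psi(k\theta),
\qquad |\mu_i(k)-k\Delta_i|<n \qquad\text{for all }k\in\Z .
\end{equation}
For $k\neq0$, set $\chi_i(k)=(-1)^{n+\mu_i(k)}$ if $\ga_i^{|k|}$ is
good, and $\chi_i(k)=0$ if it is bad. This number depends only on the
parity of $k$, and we put $\chi_i(0)=\chi_i(2)$. Thus $r_\pm$ is the
number of $i$ with $\chi_i(0)=\pm1$.

By the definitions, Proposition \ref{prop:HC} and \eqref{eq:beta},
\begin{align}
m_j&=\#\{\,(i,k)\;:\;k\neq0,\ \chi_i(k)\neq0,\ \mu_i(k)=j\,\},
\label{eq:m}\\
b_j&=\sum_{k\neq0}\beta_{j-2kc_B}.
\label{eq:b}
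\end{align}
By \eqref{eq:mui}, the sequence $m_j$ is bounded. Let $q_j$ be the sum
of the ranks of $\partial\colon C_{j+1}\to C_j$ and
$\partial\colon C_{-j}\to C_{-j-1}$. Then (H1) gives the Morse
inequalities in the form
\begin{equation}
\label{eq:morse}
m_j-b_j=q_j+q_{j-1},\qquad q_j\geq0 .
\end{equation}
In particular, the sequence $q_j$ is bounded too.

\section{Index recurrence}
\label{sec:rec}

\begin{lemma}
\label{lem:rec}
There is a sequence of tuples $(d,k_1,\dots,k_r)$ of positive multiples
of $2c_B$, with $d\to\infty$ and $k_i\Delta_i-d\to0$ for each $i$,
which has the following property. For each fixed $a\in\Z$, all tuples
far enough along the sequence satisfy
\begin{equation}
\label{eq:rec}
\mu_i(k_i+\ell)>d+a\iff\mu_i(\ell)>a
\end{equation}
for all $i$ and all $\ell\neq0$. If $|a|>n+1$, this holds for $\ell=0$
as well.
\end{lemma}

\begin{proof}
By Dirichlet's simultaneous approximation theorem, there are integers
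$t\to\infty$ along which all the numbers $t/\Delta_i$ and
$t\theta/\Delta_i$, $\theta\in\Theta_i$, tend to $0$ in $\R/\Z$. Let
$t_i$ be the integer nearest to $t/\Delta_i$, and put $d=2c_Bt$ and
$k_i=2c_Bt_i$. Then $k_i\Delta_i-d\to0$, and $k_i\theta\to0$ in $\R/\Z$
for $\theta\in\Theta_i$.

Once $|k_i\Delta_i-d|<1$, both $\mu_i(\ell)$ and $\mu_i(k_i+\ell)-d$
lie within $n+1$ of $\ell\Delta_i$, by \eqref{eq:mui}. So
\eqref{eq:rec} holds whenever $|\ell\Delta_i-a|>n+1$. This covers all
but finitely many $\ell$, and it covers $\ell=0$ if $|a|>n+1$. For each
remaining $\ell\neq0$, the integer
\[
\mu_i(k_i+\ell)-d-\mu_i(\ell)=(k_i\Delta_i-d)
+\sum_{\theta\in\Theta_i}\big(\psi(k_i\theta+\ell\theta)
-\psi(\ell\theta)\big)
\]
tends to zero, because $\psi$ is continuous at $\ell\theta\notin\Z$.
Hence it is eventually zero.
\end{proof}

\section{Proofs of Proposition \ref{prop:signed} and Theorem
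  \ref{thm:main}}
\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:signed}}
Since $m_j$ and $b_j$ are even functions of $j$, we may assume that
$a<-n-1$. Take a tuple from Lemma \ref{lem:rec}, so far along that
\eqref{eq:rec} holds for all $\ell\in\Z$ and that the window
\[
J=\{a+1,\dots,a+d\}
\]
contains all integers from $-n$ to $n$.

The set $U=\{k\in\Z:\mu_i(k)>a\}$ is bounded below and contains all
large integers. By \eqref{eq:rec}, its subset $\{k:\mu_i(k)>d+a\}$ is
the translate $U+k_i$. Hence
\[
\{k\in\Z:\mu_i(k)\in J\}=U\setminus(U+k_i)
\]
consists of the least element of $U$ in each residue class modulo
$k_i$. So it is a complete system of residues modulo the even number
$k_i$, and half of its $k_i$ elements are even. It contains $k=0$,
which is not counted in \eqref{eq:m}. Therefore
\begin{equation}
\label{eq:sum-m}
\sum_{j\in J}(-1)^{n+j}m_j
=\sum_{i=1}^r k_i\,\frac{\chi_i(0)+\chi_i(1)}{2}-(r_+-r_-).
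\end{equation}

Likewise, restoring the term $k=0$ in \eqref{eq:b} gives the sequence
$b_j+\beta_j$, which has period $2c_B$. By \eqref{eq:beta}, its sum
over one period with the signs $(-1)^{n+j}$ is $\chi(B)$. The window
consists of $d/(2c_B)$ periods and contains the support of $\beta$, so
\begin{equation}
\label{eq:sum-b}
\sum_{j\in J}(-1)^{n+j}b_j=\frac{d}{2c_B}\,\chi(B)-\chi(B).
\end{equation}

Subtract \eqref{eq:sum-b} from \eqref{eq:sum-m}. By \eqref{eq:morse},
the left-hand side telescopes to $q_a-q_{a+d}$, because $n+a$ is odd
and $d$ is even. On the right, $k_i=d/\Delta_i+o(1)$. Thus, along the
sequence of tuples,
\[
q_a-q_{a+d}=\chi(B)-(r_+-r_-)+\kappa d+o(1)
\]
for a constant $\kappa$. The left-hand side is bounded and
$d\to\infty$, so $\kappa=0$. By \eqref{eq:morse} again, the left-hand
side is at most $q_a\leq m_a-b_a$, and the proposition follows. \qed

\subsection{Proof of Theorem \ref{thm:main}}
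By (I), $m_s=0$ for all $s\in S$. Fix a tuple from Lemma \ref{lem:rec}
such that, for every $s\in S$, we have $d+s>n+1$ and \eqref{eq:rec}
holds with $a=s$ and with $a=s-1$. Then $\mu_i(k_i+\ell)=d+s$ implies
$\mu_i(\ell)=s$ whenever $\ell\neq0$.

Suppose that the pair $(i,k_i+\ell)$ is counted in $m_{d+s}$ for some
$s\in S$. Since $k_i$ and $d$ are even,
\[
\chi_i(\ell)=\chi_i(k_i+\ell)=(-1)^{n+d+s}=-1 .
\]
If $\ell\neq0$, then $(i,\ell)$ is counted in $m_s=0$, which is
impossible. So $\ell=0$ and $\chi_i(0)=-1$. Each $i$ thus contributes
at most one pair to $\sum_{s\in S}m_{d+s}$, and it does so only if it
is counted in $r_-$.

Choose $s_0\in S$ and put $e=m_{d+s_0}-b_{d+s_0}\geq0$. For every
$s\in S$ we have $m_{d+s}\geq b_{d+s}\geq\beta_s$, by \eqref{eq:morse}
and \eqref{eq:b}. Hence
\begin{equation}
\label{eq:minus}
r_-\geq\sum_{s\in S}m_{d+s}\geq\sum_{s\in S}\beta_s+e .
\end{equation}
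Proposition \ref{prop:signed} with $a=d+s_0$ gives
\begin{equation}
\label{eq:diff}
r_+-r_-\geq\chi(B)-e .
\end{equation}
Therefore, by \eqref{eq:rB},
\[
r\geq(r_+-r_-)+2r_-\geq\chi(B)+2\sum_{s\in S}\beta_s+e\geq r_B .
\]
This proves the theorem. \qed

\begin{remark}
The equality $\kappa=0$ is the resonance relation, cf.\ \cite{GK},
which here comes out of the proof. The role of the mirror degree in
\cite{GGM} is played by the far end of the window in Proposition
\ref{prop:signed}. That window is built from a later tuple of the same
sequence, so no second approximation problem has to be solved.
\end{remark}

\begin{remark}
The count uses only that the mean indices are non-zero, not that they
have the same sign. The inequality $c_B>n/2$ is used only to get
$c_B>0$ and, under (NF), $c_B\geq2$. Moreover, $S$ may be any non-empty
finite set of integers of parity opposite to $n$, with $S=-S$, which
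contains the index of no good contractible orbit. The conclusion is
then $r\geq\chi(B)+2\sum_{s\in S}\beta_s$. For $S=\{\pm p\}$ this
recovers, in the present geometric setting, bounds due to Abreu and
Macarini, \cite{AM26}, and to Xie, \cite[Sect.\ 1.2]{Xie}.
\end{remark}

\begin{remark}
The same inequalities show that, when $r<\infty$, at least
$r_B-\beta_0$ of the orbits are non-hyperbolic, as in
\cite[Sect.\ 2.2]{GGM}. If $\ga_i$ is hyperbolic, then
$\mu_i(k)=k\Delta_i$ for all $k$, so $\mu_i(k_i)=d$ for tuples far
enough along. For odd $n$, such an orbit is not counted in $r_+$, and
\eqref{eq:minus} and \eqref{eq:diff} give
$r_+\geq\chi(B)+\beta_0=r_B-\beta_0$.

For even $n$, at most $m_d$ of the orbits counted in $r_++r_-$ are
hyperbolic. Put $e_\pm=m_{d\pm1}-b_{d\pm1}$. Since $2c_B>n$, we have
$b_d=\beta_0$, and so $m_d\leq\beta_0+e_++e_-$ by \eqref{eq:morse}. As
above, $r_-\geq2\beta_1+e_++e_-$ and $r_+-r_-\geq\chi(B)-e_+$. Hence
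$r_++r_--m_d\geq r_B-\beta_0$.
\end{remark}

\end{document}
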